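\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Sharp Noise Conditions and Gaussian Fluctuations \\ for Spiked Matrices of Extreme Aspect Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n\times m$ low-rank matrix observed in white noise undergoes a spectral phase transition at signal strength $(n/m)^{1/4}$, even when $n/m\to0$. For arbitrary growth of $m$, Feldman found the limits of the leading singular values and vectors. He assumed fixed rank, distinct strengths, four noise moments, and either random signal vectors or Gaussian noise. We show that these limits hold uniformly for every deterministic signal of rank $o(n)$, with no condition on its vectors or strengths. Our condition on the noise is weaker than a fourth moment, and it is necessary whenever $m_{n+1}=O(m_n)$. A fourth moment is necessary and sufficient for the limits to hold at all aspect ratios.

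For fixed rank and four moments, we also determine the joint limit law of the outlying singular values and of their left and right overlaps, at every vanishing aspect ratio. The errors have exact order $n^{-1/2}$, and the law is Gaussian even for fully localized signals. In Feldman's setting, the almost-sure error exponents $1/4$ and $1/8$ improve to the optimal $1/2$.
\end{abstract}

\section{Introduction}

We study an $n\times m$ data matrix $\widetilde X$, with $m=m_n$, in which a signal of small rank is corrupted by white noise:
\begin{align}
\frac{1}{\sqrt m}\widetilde X=\sum_{i=1}^r\theta_iu_iv_i^\top+\frac1{\sqrt m}X\,. \label{model}
\end{align}
The entries $x_{ij}$ of $X$ are independent copies of a real variable $x$ with $\E x=0$ and $\E x^2=1$, whose law does not depend on $n$. Write $\beta_n=n/m$ for the aspect ratio and $\tilde\lambda_1\ge\dots\ge\tilde\lambda_n$ for the eigenvalues of $m^{-1}\widetilde X\widetilde X^\top$. The corresponding unit singular vectors $\tilde u_i,\tilde v_i$ are paired so that $\widetilde X^\top\tilde u_i=(m\tilde\lambda_i)^{1/2}\tilde v_i$.

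\subsection{Proportionate growth asymptotic}

When $\beta_n$ has a positive limit, (\ref{model}) exhibits a transition of the kind discovered by Baik, Ben Arous, and P\'ech\'e \cite{BBP}. For fixed rank and strengths above $\beta_n^{1/4}$, Benaych-Georges and Nadakuditi \cite{BGN} show that $\tilde\lambda_i$, $\langle\tilde u_i,u_i\rangle^2$, and $\langle\tilde v_i,v_i\rangle^2$ are respectively close to
\begin{align}
\bar\lambda_i=\frac{(1+\theta_i^2)(\beta_n+\theta_i^2)}{\theta_i^2}\,,\qquad
\bar c_i=\frac{\theta_i^4-\beta_n}{\theta_i^4+\beta_n\theta_i^2}\,,\qquad
\bar d_i=\frac{\theta_i^4-\beta_n}{\theta_i^4+\theta_i^2}\,. \label{centers}
\end{align}
Two later developments concern us.

{\it Fluctuations}. Bao, Ding, and Wang \cite{BDW} find the limit law of the overlaps. It depends on both the signal vectors and the noise distribution, and it need not be Gaussian.

{\it Growing rank}. Huang \cite{Huang} treats Hermitian perturbations of rank $o(n)$, and Shmalo \cite{Shmalo} treats the rectangular model. For independent noise entries and deterministic signal vectors, \cite{Shmalo} reaches rank $o(n)$ under a logarithmic Sobolev inequality.

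\subsection{Disproportionate growth asymptotic}

Throughout this paper $n\to\infty$ and $\beta_n\to0$, at any rate. The case $\beta_n\to\infty$ follows by transposition.

Feldman \cite{F} shows that if $\theta_i\sim\tau_i\beta_n^{1/4}$ with $\tau_i>1$, then $(\tilde\lambda_i-1)/\sqrt{\beta_n}\to\tau_i^2+\tau_i^{-2}$ and $\langle\tilde u_i,u_i\rangle^2\to1-\tau_i^{-4}$. The stochastic errors are almost surely $O(n^{-1/4+\varepsilon})$ and $O(n^{-1/8+\varepsilon})$. The rank is fixed and the $\tau_i$ are distinct. Either the noise is Gaussian, or it has four moments and the signal vectors have i.i.d.\ entries with eight moments.

Ben Arous, Huang, and Huang \cite{BHH} treat a deterministic rank-one signal and obtain errors $O(n^{-1/2+\varepsilon})$ on this scale, assuming $m\le n^C$ and noise moments of all orders.\footnote{The singular value error displayed in the arXiv version of \cite{BHH} carries a further factor $\sqrt{\beta_n}$. By (\ref{clt1}) this factor cannot be present, and we read it as a misprint.} Li, Li, and Zhu \cite{LLZ} obtain first- and second-order limits of spiked eigenvalues when the signal consists of the group means of several populations. For spiked covariance models with polynomially related dimensions, see \cite{BKYY,Jing,Seo}.

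We go beyond these results in two directions. First, we remove all assumptions on the signal other than rank $o(n)$, and we determine exactly which noise distributions allow this. The tail condition $t^4\Pr(|x|>t)\to0$, familiar from edge universality under proportionate growth \cite{LY,DY}, is only part of the answer: a second condition becomes active when $m$ is nearly exponential in $n$. Second, we replace upper bounds on the errors by a joint limit law for singular values and both overlaps. This law holds for arbitrary signal vectors and aspect ratios, under four moments.

We do not give rates for strengths approaching the threshold. There, under its assumptions, \cite{BHH} remains the finer result.

\subsection{Assumptions and notation}

Let $N=nm$. Our assumptions are as follows.
\begin{itemize}
\item[] (A1.\ Noise) The law of $x$ satisfies
\begin{align}
\lim_{t\to\infty}t^4\Pr(|x|>t)=0\,,\qquad \E\big[x^4\one(|x|\le N^{1/4})\big]=o(n/\log n)\,. \label{tail}
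\end{align}
\item[] (A2.\ Signal) $1\le r=r_n=o(n)$. The matrices $U=[u_1,\dots,u_r]$ and $V=[v_1,\dots,v_r]$ are deterministic with orthonormal columns. The strengths $\theta_1\ge\dots\ge\theta_r\ge0$ are deterministic and depend on $n$ arbitrarily.
\end{itemize}
A1 holds for every sequence $m_n$ if $\E x^4<\infty$. The first condition in (\ref{tail}) makes the truncated moment $o(\log N)$, so it implies the second when $\log m=O(n/\log n)$. Random signals independent of the noise are covered by conditioning.

Almost-sure statements depend on how the matrices for different $n$ are coupled. For these we assume
\begin{align}
\max_{i,j}|x_{ij}|=o(N^{1/4})\quad\text{almost surely}, \label{max}
\end{align}
the property behind the truncation step in \cite{F}. It holds if $\E x^4<\infty$, $m_n$ is nondecreasing, and the matrices $X$ are corners of one infinite array. Indeed, the $k$-th entry to appear is then $o(k^{1/4})$ by the Borel--Cantelli lemma.

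Put $\tau_i=\theta_i\beta_n^{-1/4}$ for $i\le r$, $\tau_i=0$ for $i>r$, and $t_i=\max(\tau_i,1)$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|A\|_{L^p}=(\E\|A\|^p)^{1/p}$, and $\lambda_i(A)$ for the $i$-th largest eigenvalue. The matrix $\off(A)$ is $A$ with its diagonal set to zero. The notation $a\lesssim b$ means $a=O(b)$.

\subsection{Results}

\begin{theorem}\label{thm:lln}
Under A1 and A2, the following limits hold in probability:
\begin{gather}
\max_{i\le r}\bigg|\frac{\tilde\lambda_i-1}{(t_i^2+t_i^{-2})\sqrt{\beta_n}}-1\bigg|\to0\,, \label{lln1}\\
\max_{i\le n}\Big|\|U^\top\tilde u_i\|^2-(1-t_i^{-4})\Big|\to0\,,\qquad
\max_{i\le n}\sum_{j=1}^r\Big(\frac{\tau_j}{t_i}-1\Big)^2\langle\tilde u_i,u_j\rangle^2\to0\,, \label{lln2}\\
\max_{i\le n}\Big\|\big(1+t_i^{-2}\beta_n^{-1/2}\big)^{1/2}\,V^\top\tilde v_i-U^\top\tilde u_i\Big\|\to0\,. \label{lln3}
\end{gather}
Under (\ref{max}), they hold almost surely.
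\end{theorem}

Strengths may coincide, diverge, or sit at the threshold. They may also vanish, so (\ref{lln1}) covers any $o(n)$ leading eigenvalues. By (\ref{lln2}), $\tilde u_i$ correlates only with signal vectors of nearly its own strength, and singular vectors with $\tau_i\le1$ are asymptotically orthogonal to the whole signal space. Relation (\ref{lln3}) identifies the right overlaps on their own vanishing scale. The theorem fails for rank proportional to $n$ (see Section \ref{sec:val}), and its condition on the noise is sharp:

\begin{theorem}\label{thm:nec}
\textup{(a)} Suppose $m_{n+1}=O(m_n)$. Then (\ref{lln1}) holds in probability for every signal satisfying A2 if and only if A1 holds.

\textup{(b)} (\ref{lln1}) holds in probability for every such signal and every sequence $m_n$ with $\beta_n\to0$ if and only if $\E x^4<\infty$.
\end{theorem}

For the second-order results, let $r$ be fixed, let $\kappa=\E x^4-3$ be finite, and let each $\tau_j$ have a finite limit. Let $\mathcal I$ be the set of $i$ such that $\lim\tau_i$ exceeds one and differs from $\lim\tau_j$ for all $j\ne i$. Passing to a subsequence, we may assume that the limits
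\[
Q_{abcd}=\lim_{n\to\infty}\sum_{k=1}^nu_a(k)u_b(k)u_c(k)u_d(k)
\]
exist. Let $G^{(1)},G^{(2)},\dots$ be independent, symmetric, centered Gaussian $r\times r$ matrices with
\begin{align}
\E\,G^{(k)}_{ab}G^{(k)}_{cd}=\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}+\one(k=1)\,\kappa\,Q_{abcd}\,. \label{Gcov}
\end{align}
For $k=1$ this is the limiting covariance of $U^\top x_1x_1^\top U$, where $x_1$ is a column of $X$.

\begin{theorem}\label{thm:clt}
In this setting, under A2, choose signs so that $\langle\tilde u_i,u_i\rangle\ge0$. Jointly over $i\in\mathcal I$ and $j\le r$, $j\neq i$,
\begin{align}
\sqrt{n/\beta_n}\,\big(\tilde\lambda_i-\bar\lambda_i\big)&\ \xrightarrow{d}\ c_i\sum_{k\ge1}\tau_i^{2-2k}G^{(k)}_{ii}\,, \label{clt1}\\
\sqrt n\,\big(\langle\tilde u_i,u_i\rangle^2-\bar c_i\big)&\ \xrightarrow{d}\ \sum_{k\ge1}\big(2-(k+1)c_i\big)\tau_i^{-2k}G^{(k)}_{ii}\,, \label{clt2}\\
\sqrt n\,\langle\tilde u_i,u_j\rangle&\ \xrightarrow{d}\ \frac{\sqrt{c_i}}{\tau_i^2-\tau_j^2}\sum_{k\ge1}\tau_i^{2-2k}G^{(k)}_{ij}\,. \label{clt3}
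\end{align}
Here $c_i=1-\tau_i^{-4}$, and on the right each $\tau$ stands for its limit. Moreover, for $i\in\mathcal I$ and all $j\le r$,
\begin{align}
\langle\tilde v_i,v_j\rangle=\theta_j\bigg(\frac{1+\beta_n\theta_i^{-2}}{1+\theta_i^2}\bigg)^{1/2}\langle\tilde u_i,u_j\rangle+o_P\big(\beta_n^{1/4}n^{-1/2}\big)\,. \label{clt4}
\end{align}
\end{theorem}

Summing the series, the limits in (\ref{clt1}) and (\ref{clt2}) have covariance matrix
\[
\begin{bmatrix}2c_i+\kappa_ic_i^2&2\tau_i^{-6}(1+\kappa_ic_i)\\[2pt] 2\tau_i^{-6}(1+\kappa_ic_i)&2\tau_i^{-8}(1+\tau_i^{-4})/c_i+4\kappa_i\tau_i^{-12}\end{bmatrix},\qquad\kappa_i=\kappa Q_{iiii}\,,
\]
and the limit in (\ref{clt3}) has variance $(1+\kappa Q_{iijj}c_i)/(\tau_i^2-\tau_j^2)^2$. The terms with $k\ge2$ make all three variances positive, so the order $n^{-1/2}$ is exact. The law depends on neither $V$ nor $\E x^3$.

Our last result returns to the setting of \cite[Theorem 1.2]{F}.

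\begin{theorem}\label{thm:as}
Let $r$ be fixed, let the $\tau_j$ have distinct finite limits, and assume $\E x^4<\infty$ and (\ref{max}). Suppose that the sequences $U$, $V$, $X$ are independent, and that $\sqrt nU$ and $\sqrt mV$ each have i.i.d.\ entries from a fixed law with mean zero, variance one, and eight moments. For $i\in\mathcal I$, $j\ne i$, and $\ell<1/2$, almost surely,
\begin{gather*}
|\tilde\lambda_i-\bar\lambda_i|\lesssim n^{-\ell}\sqrt{\beta_n}\,,\qquad
|\langle\tilde u_i,u_i\rangle^2-\bar c_i|\lesssim n^{-\ell}\,,\qquad
|\langle\tilde v_i,v_i\rangle^2-\bar d_i|\lesssim n^{-\ell}\sqrt{\beta_n}\,,\\
\langle\tilde u_i,u_j\rangle^2\lesssim n^{-2\ell}\,,\qquad \langle\tilde v_i,v_j\rangle^2\lesssim n^{-2\ell}\sqrt{\beta_n}\,.
\end{gather*}
The same bounds hold for Gaussian noise and deterministic $U,V$ with orthonormal columns.
\end{theorem}

\section{Preliminaries}

\subsection{Overview}

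Put $q=\sqrt{\beta_n}$, so that $\sqrt N=qm=n/q$. Define
\[
Z=N^{-1/4}X\,,\qquad W=ZZ^\top-q^{-1}I\,,\qquad H=ZV\,,\qquad T=\diag(\tau_1,\dots,\tau_r)\,,
\]
and $R(z)=(z-W)^{-1}$. The numbers $z_i=(\tilde\lambda_i-1)/q$ are the eigenvalues, with eigenvectors $\tilde u_i$, of
\begin{align}
\widetilde W=W+UT^2U^\top+UTH^\top+HTU^\top=W-HH^\top+(UT+H)(UT+H)^\top. \label{Wt}
\end{align}
For a given $i$, set $a=U^\top\tilde u_i$ and $b=Ta+H^\top\tilde u_i$. Then
\begin{align}
(z_i-W)\tilde u_i=UTb+HTa\,,\qquad \tilde\lambda_i^{1/2}\,V^\top\tilde v_i=q^{1/2}b\,. \label{eig}
\end{align}

Let $\mu$ be the semicircle law on $[-2,2]$ and $g(z)=\int(z-y)^{-1}d\mu(y)$. Off $[-2,2]$ we have $|g|<1$, $g+1/g=z$, and $-g'=g^2/(1-g^2)$. Let $\varphi(\tau)=\tau^2+\tau^{-2}$ for $\tau\ge1$ and $\varphi(\tau)=2$ for $\tau\le1$. Thus $g(\varphi(\tau))=\min(1,\tau^{-2})$.

Theorem \ref{thm:lln} follows deterministically from four facts: $\|H\|\to0$, $\|W\|=O(1)$, $\lambda_1(W)\le2+o(1)$, and $U^\top f(W)U\approx(\int f\,d\mu)I$ in operator norm. The last is a subspace law in the sense of \cite{Shmalo}, where it is derived from exponential concentration and a net. Such concentration is unavailable under A1. We therefore first show that $W$ is close in norm to its analog for bounded noise. The triangle inequality does not give this, because $\|ZZ^\top\|$ has order $1/q$.

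For Theorems \ref{thm:clt} and \ref{thm:as} we use a $2r\times2r$ reduction, as in \cite{BGN,F}. Define
\begin{gather*}
\zeta(z)=g(z-q)\,,\qquad\bar s(z)=\frac{\zeta(z)}{1+q\zeta(z)}\,,\qquad\Delta(z)=U^\top R(z)U-\bar s(z)I_r\,,\\
M(z)=[U\ H]^\top R(z)\,[U\ H]\,,\qquad\overline M(z)=\diag\big(\bar s(z)I_r,\ q\zeta(z)I_r\big)\,.
\end{gather*}
Thus $\Delta$ is the upper left block of $M-\overline M$. We record the identities
\begin{align}
z=q+\zeta+1/\zeta\,,\qquad z-\zeta=1/\bar s\,,\qquad1+qz=(1+q\zeta)(1+q/\zeta)\,. \label{ids}
\end{align}
Section \ref{sec:res} shows that $\sqrt n\Delta$ has a Gaussian limit and that the other blocks of $M-\overline M$ are of smaller order. Theorem \ref{thm:res} and Corollary \ref{cor:real} there do not depend on the intervening results, and we use them freely.

\subsection{Preliminary lemmas}

Under A1, $\max|x_{ij}|/N^{1/4}\to0$ in probability by a union bound. Every subsequence thus has a further subsequence satisfying (\ref{max}). Our arguments apply along subsequences, so it suffices to prove Theorem \ref{thm:lln} under (\ref{max}).

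Set $L=N^{1/4}/\log^3n$ and $p=2\log n$. By Markov's inequality and the Borel--Cantelli lemma, a sequence of variables is almost surely eventually bounded by $e$ times its $L^p$ norms.

\begin{lemma}\label{lem:norm}
Let $A,A'$ be $n\times m$ matrices such that the pairs $(A_{ij},A'_{ij})$ are i.i.d. Suppose all entries are centered, bounded by $3L$, and of variance at most $2$, and let $s^2=\Var A_{11}$. Let $V$ be deterministic with at most $3n$ orthonormal columns. For large $n$,
\begin{gather}
\Pr\big(\max_j\|Ae_j\|^2>t\sqrt N\big)\le n^{-8t}\qquad(t\ge1/4)\,, \label{col}\\
\|AV\|_{L^p}=o(N^{1/4})\,,\qquad\|A\|_{L^p}\lesssim\sqrt m\,,\qquad\|\off(AA'^\top)\|_{L^p}\lesssim\Big(s+\frac1{\log n}\Big)\sqrt N\,, \label{norms}
\end{gather}
with universal implied constants.
\end{lemma}

\begin{proof}
The variable $\|Ae_j\|^2$ has mean at most $2q\sqrt N$ and is a sum of independent terms in $[0,9L^2]$. By Chernoff's inequality, the probability in (\ref{col}) is at most $m(2eq/t)^{t\log^6n/9}$. Since $m=n/q^2$ and $q\to0$, (\ref{col}) follows. In particular, $\max_j\|Ae_j\|$ has $L^p$ norm $O(N^{1/4})$.

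Let $B$ be a deterministic $m\times k$ matrix with rows $B_j^\top$. Apply Lemma \ref{lem:BvH} to the self-adjoint dilation of $AB=\sum_{i,j}A_{ij}e_iB_j^\top$. Its parameters satisfy $\sigma\le s\|B\|\max(n,k)^{1/2}$, $v\le\sqrt2s\|B\|$, and $\varrho\le3L\max_j\|B_j\|$. Hence, for $p'\ge\log(n+k)$,
\begin{align}
\|AB\|_{L^{p'}}\lesssim s\|B\|\big(\sqrt n+\sqrt k+p'^{3/2}\big)+Lp'^2\max_j\|B_j\|\,. \label{AB}
\end{align}
Taking $B=V$ and $p'=p$ gives the first bound in (\ref{norms}). Taking $B=I_m$ and $p'=2\log m$ gives the second, because $L=\sqrt{mq}/\log^3n$ and $\log m=\log n+2\log(1/q)$.

For the third, let $D$ be diagonal with independent entries uniform on $\{0,1\}$. Then $\off(AA'^\top)=4\E_D[DAA'^\top(I-D)]$. Given $D$, the matrices $DA$ and $(I-D)A'$ involve disjoint rows and are independent. Therefore $\|\off(AA'^\top)\|_{L^p}\le4\|AA''^\top\|_{L^p}$, where $A''$ is a copy of $A'$ independent of $A$. Apply (\ref{AB}) conditionally with $B=A''^\top$, and use the bounds already proved on the norm and columns of $A''$. The result is $O(s\sqrt{nm}+Lp^2N^{1/4})$, as claimed.
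\end{proof}

\begin{lemma}\label{lem:approx}
Assume A1 and (\ref{max}). Almost surely:
\begin{itemize}
\item[\textup{(i)}] $\|ZV\|\to0$ for any given deterministic sequence $V$ with at most $n$ orthonormal columns, and eventually all columns of $Z$ have norm at most one.
\item[\textup{(ii)}] $\|W\|=O(1)$.
\item[\textup{(iii)}] Let $f$ be bounded, with $\E f(x)=0$, $\E f(x)^2=1$, and $\E(x-f(x))^2<\varepsilon^2\le1$. Define $W^\circ$ from $X^\circ=(f(x_{ij}))$ as $W$ is defined from $X$. Then $\limsup\|W-W^\circ\|\le C\varepsilon$ for a universal constant $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the set of positions where $|x_{ij}|>L$. Form $X'$ by replacing these entries with independent draws from the law of $x$ conditioned on $|x|\le L$. Then $X'$ has i.i.d.\ entries and is independent of $\mathcal J$. By A1, its entries have mean $O(L^{-3})$. The entries of $\widehat X=X'-\E X'$ are bounded by $2L$, with variance $1+O(L^{-2})$ and fourth moment $o(n/\log n)$. Write
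\[
X=\widehat X+J+\E X'\,,\qquad J=X-X'\,,\qquad\|\E X'\|\lesssim\sqrt NL^{-3}\to0\,.
\]

For large $n$, $\Pr(|x|>L)\le L^{-4}$. The probability that some row or column contains four points of $\mathcal J$ is thus at most $n(m/L^4)^4+m(n/L^4)^4\le2n^{-3}\log^{48}n$, which is summable. So eventually $J$ has at most three nonzero entries in each row and column, and $\|J\|\le6\max|x_{ij}|=o(N^{1/4})$.

Let $V_{\mathcal J}$ select the at most $3n$ columns that meet $\mathcal J$. Lemma \ref{lem:norm}, applied conditionally on $\mathcal J$, gives $\|\widehat XJ^\top\|\le\|\widehat XV_{\mathcal J}\|\,\|J\|=o(\sqrt N)$. Since also $\|\widehat X\|\lesssim\sqrt m$,
\begin{align}
\|X-\widehat X\|=o(N^{1/4})\,,\qquad\|XX^\top-\widehat X\widehat X^\top\|=o(\sqrt N)\,. \label{hat}
\end{align}
Claim (i) follows from (\ref{hat}) and Lemma \ref{lem:norm}.

A diagonal entry of $\widehat X\widehat X^\top$ has mean $m+O(m/L^2)=m+o(\sqrt N)$ and variance $o(N/\log n)$. Its independent summands are at most $4\sqrt N/\log^6n$. By Bernstein's inequality, it deviates from $m$ by any fixed multiple of $\sqrt N$ with probability $O(n^{-3})$. Hence all diagonal entries are $m+o(\sqrt N)$, uniformly and almost surely. The same holds for $X^\circ X^{\circ\top}$.

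It remains to bound off-diagonal parts. Claim (ii) follows from (\ref{norms}) with $A=A'=\widehat X$. For (iii), put $A=\widehat X-X^\circ$. Its entries eventually have variance at most $\varepsilon^2$, since $\E(\widehat X_{11}-x_{11})^2\to0$. Now apply (\ref{norms}) to both terms of $\widehat X\widehat X^\top-X^\circ X^{\circ\top}=A\widehat X^\top+X^\circ A^\top$.
\end{proof}

\begin{lemma}\label{lem:sub}
Assume A1, A2, and (\ref{max}). Almost surely, $\limsup\lambda_1(W)\le2$, and for every continuous $f$,
\begin{align}
\Big\|U^\top f(W)U-\Big(\int f\,d\mu\Big)I_r\Big\|\to0\,. \label{sub}
\end{align}
Moreover, $\lambda_r(W)\to2$, and for each $\varepsilon>0$, uniformly in real $z\ge2+\varepsilon$,
\begin{align}
\|U^\top R(z)U-g(z)I\|=o(1/z)\,,\qquad\|U^\top R(z)^2U+g'(z)I\|=o(1/z^2)\,. \label{subR}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $x$ is bounded. For a unit vector $u$, $t>0$, and $z>\lambda_1(W)$,
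\begin{align}
\lambda_1(W+tuu^\top)>z\iff t\,u^\top R(z)u>1\,. \label{rank1}
\end{align}
By Lemma \ref{lem:CP} and Corollary \ref{cor:real}, $\lambda_1(W)\to2$ and $u^\top R(z)u\to g(z)$ in probability, for each $z>2$ and each deterministic sequence $u$. Hence for $t>1$ the median of $\lambda_1(W+tuu^\top)$ tends to $t+1/t$, uniformly in $u$. For $t=0$ it tends to $2$.

The function $F(X)=\|[X,\ t^{1/2}N^{1/4}u]\|$ is convex and $1$-Lipschitz, and $F^2=m+\sqrt N\lambda_1(W+tuu^\top)$. Its median is asymptotic to $\sqrt m$. A deviation of $F$ from its median by at most $\varepsilon\sqrt n$ therefore moves $\lambda_1(W+tuu^\top)$ by at most $3\varepsilon$. By Lemma \ref{lem:Tal}, this eigenvalue lies within $4\varepsilon$ of its limit except with probability $e^{-cn}$, where $c>0$ does not depend on $u$.

Fix $z>2$ and a small $\eta>0$, and take $t=0$ and $t=1/(g(z)\pm\eta)$. By (\ref{rank1}), we have $\lambda_1(W)<z$ and $|u^\top R(z)u-g(z)|\le\eta$ except with probability $e^{-c'n}$. A union bound over a $1/4$-net of the unit sphere in the range of $U$, of size at most $9^r=e^{o(n)}$, shows that $\|U^\top R(z)U-g(z)I\|\to0$ almost surely.

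For general $x$, standardized truncations satisfy the hypothesis of Lemma \ref{lem:approx}(iii) with $\varepsilon$ arbitrarily small. Weyl's inequality and the resolvent identity then transfer both conclusions from $W^\circ$ to $W$. By Lemma \ref{lem:approx}(ii), the spectrum of $W$ eventually lies in some interval $[-C,3]$. The functions $y\mapsto(z-y)^{-1}$ with rational $z>3$ span a dense subspace of the continuous functions on this interval. This proves (\ref{sub}).

Take $f\ge0$ supported in $[2-\varepsilon,3]$ with $\int f\,d\mu>0$. By (\ref{sub}), $f(W)$ eventually has rank at least $r$, so $\lambda_r(W)\ge2-\varepsilon$. Finally, the functions $y\mapsto z^k/(z-y)^k$, for $k=1,2$ and $z\ge2+\varepsilon$, are bounded and equicontinuous on $[-C,2+\varepsilon/2]$. So (\ref{sub}) holds uniformly over them, which is (\ref{subR}).
\end{proof}

\section{Proof of singular value results: (\ref{lln1}), Theorem \ref{thm:nec}, and (\ref{clt1})}\label{sec:val}

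\begin{proof}[Proof of (\ref{lln1})]
Fix an outcome for which Lemmas \ref{lem:approx} and \ref{lem:sub} hold, and fix $\varepsilon\in(0,1)$. Since $\pm(UTH^\top+HTU^\top)\preceq\varepsilon UT^2U^\top+\varepsilon^{-1}HH^\top$ and $\|H\|\to0$, uniformly in $i$,
\[
\lambda_i\big(W+(1-\varepsilon)UT^2U^\top\big)-o(1)\le z_i\le\lambda_i\big(W+(1+\varepsilon)UT^2U^\top\big)+o(1)\,.
\]
We count eigenvalues by inertia, as in \cite{Huang,Shmalo}. For $z>\lambda_1(W)$ and $\alpha>0$, the matrix $z-W-\alpha UT^2U^\top$ is congruent to $I-\alpha R^{1/2}UT^2U^\top R^{1/2}$. Hence, for $i\le r$,
\[
\lambda_i(W+\alpha UT^2U^\top)>z\iff\alpha\,\lambda_i\big(TU^\top R(z)UT\big)>1\,.
\]
By (\ref{subR}), the last eigenvalue eventually lies between $(1-\varepsilon)\tau_i^2g(z)$ and $(1+\varepsilon)\tau_i^2g(z)$, for all $i\le r$ and $z\ge2+\varepsilon$.

For an upper bound on $z_i$, take $z=\varphi((1+\varepsilon)\tau_i)+\varepsilon$. For a lower bound, take $z=\varphi((1-\varepsilon)\tau_i)-\varepsilon$ if this is at least $2+\varepsilon$, and otherwise use $\lambda_r(W)\to2$. Eventually, for all $i\le r$,
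\[
\varphi((1-\varepsilon)\tau_i)-4\varepsilon\le z_i\le\varphi((1+\varepsilon)\tau_i)+2\varepsilon\,.
\]
As $\varphi\ge2$ and $1\le\varphi(\alpha\tau)/\varphi(\tau)\le\alpha^2$ for $\alpha\ge1$, (\ref{lln1}) follows. Appending a signal component of strength zero shows also that $z_{r+1}\to2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Sufficiency has just been proved. Suppose that (\ref{lln1}) holds in probability for every signal.

\medskip
{\it The first condition in (\ref{tail})}. The signal $u_1=\pm e_1$, $v_1=e_1$ adds $\pm\tau_1N^{1/4}$ to the entry $x_{11}$. Let $F_{ij}(s)$ be the value of $\lambda_1(W)$ when $x_{ij}$ is replaced by $s$. This function is convex in $s$. Taking $\tau_1=0$ and $\tau_1=2$, we find that $F_{11}(x_{11})\to2$ and $F_{11}(x_{11}\pm2N^{1/4})\to17/4$ in probability. By convexity and symmetry, the events
\[
E_{ij}=\{F_{ij}(s)>4\text{ whenever }|s|\ge3N^{1/4}\}
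\]
have a common probability tending to one. Note that $E_{ij}$ is independent of $x_{ij}$.

Let $\pi_n=\Pr(|x|\ge3N^{1/4})$, and suppose $N\pi_n\ge c\in(0,1)$ along a subsequence. Apply Bonferroni's inequality to $\lfloor c/\pi_n\rfloor$ of the events $E_{ij}\cap\{|x_{ij}|\ge3N^{1/4}\}$. It gives $\Pr(\lambda_1(W)>4)\ge c-c^2/2-o(1)$, a contradiction. Thus $N\pi_n\to0$. If $m_{n+1}=O(m_n)$, then $N$ grows by at most a bounded factor at each step, and monotonicity of the tail gives $t^4\Pr(|x|>t)\to0$.

\medskip
{\it The second condition}. Assume the first, and let $m_n$ be arbitrary. Suppose $\E[x^4\one(|x|\le N^{1/4})]\ge cn/\log n$ along a subsequence. The range $L<|x|\le N^{1/4}$ contributes at most $N\Pr(|x|>L)\le\log^{12}n$ to this moment. So the variables $\xi_j=N^{-1/2}x_{1j}^2\one(|x_{1j}|\le L)$ satisfy
\[
0\le\xi_j\le\log^{-6}n\,,\qquad\sum_j\Var\xi_j\ge\frac c{2\log n}\,,\qquad W_{11}\ge\sum_j(\xi_j-\E\xi_j)-o(1)\,.
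\]
The last bound uses $m\E[x^2\one(|x|>L)]\lesssim m/L^2=o(\sqrt N)$.

Split the sum into $k=\lfloor(\log n)/3\rfloor$ nearly equal blocks. Each block has variance at least $c/(4k\log n)$. By the Berry--Esseen theorem, it exceeds its mean by half a standard deviation with probability at least $1/4$. Hence $\Pr(W_{11}\ge\sqrt c/9)\ge4^{-k}\ge n^{-1/2}$.

Take $r=\lfloor n^{2/3}\rfloor$, $u_i=e_i$, $v_i=e_i$, and all $\tau_i$ equal to a constant $\tau>1$ with $\tau^{-2}<\sqrt c/9$. The $W_{ii}$ are independent, and $\widetilde W_{ii}=W_{ii}+\tau^2+2\tau N^{-1/4}x_{ii}$ for $i\le r$. Therefore $z_1\ge\tau^2+\sqrt c/9-o_P(1)$, contradicting (\ref{lln1}). This proves (a).

For (b), the choice $m_n=n^2$ yields the first condition. The second must then hold for every $m_n$. If $\E x^4=\infty$, it fails when $m_n$ grows fast enough.
\end{proof}

The same signal shows that rank $o(n)$ is optimal. With $r=\lfloor\gamma n\rfloor$, the leading $r\times r$ block of $\widetilde W$ equals that of $W$ plus $\tau^2I+o_P(1)$, by Lemma \ref{lem:approx}(i). The block of $W$ has top eigenvalue $2\sqrt\gamma+o_P(1)$, by (\ref{lln1}) for $r\times m$ matrices. So $z_1\ge\tau^2+2\sqrt\gamma-o_P(1)$, which exceeds $\varphi(\tau)$ for large $\tau$.

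\begin{proof}[Proof of (\ref{clt1})]
Fix $i\in\mathcal I$, and let $\mathcal D$ be a small disc centered at $\lim\varphi(\tau_i)>2$. Let $\epsilon_1=\sup_{\mathcal D}\|M-\overline M\|$, let $\epsilon_2$ be the same supremum with the block $\Delta$ set to zero, and put
\[
\epsilon=\epsilon_1^2+q\epsilon_1+\epsilon_2\,.
\]
By Cauchy's estimates, derivatives near the center obey the same bounds up to constants. Corollary \ref{cor:real} gives $\epsilon_1=O_P(n^{-1/2})$ and $\epsilon=o_P(n^{-1/2})$.

By (\ref{lln1}), $z_i$ tends to the center of $\mathcal D$. By (\ref{lln2}), proved independently in Section \ref{sec:vec}, the coordinate $a_i$ is bounded away from zero with probability tending to one. Multiply $\tilde u_i=R(z_i)(UTb+HTa)$ by $U^\top$ and by $H^\top$. With all functions evaluated at $z_i$,
\begin{align}
a=(\bar sI+\Delta)Tb+O(\epsilon_2)\,,\qquad b=(1+q\zeta)Ta+O(\epsilon_2)\,. \label{ab}
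\end{align}
Eliminating $b$,
\begin{align}
(I-\zeta T^2)a=\Delta T^2a+O(\epsilon)\,. \label{master}
\end{align}
For $j\ne i$, the factor $1-\zeta\tau_j^2$ is bounded away from zero, so $a_j=O(\epsilon_1)$. Row $i$ then gives
\begin{align}
\zeta(z_i)=\tau_i^{-2}-\Delta_{ii}(z_i)+O(\epsilon)\,. \label{zeta}
\end{align}
Since $z=q+\zeta+1/\zeta$ and $(\bar\lambda_i-1)/q=q+\tau_i^{-2}+\tau_i^2$,
\begin{align}
(\tilde\lambda_i-\bar\lambda_i)/q=(\tau_i^4-1)\Delta_{ii}(z_i)+O(\epsilon)\,. \label{exp1}
\end{align}
By Corollary \ref{cor:real}, jointly over $i\in\mathcal I$,
\begin{align}
\sqrt n\,\Delta(z_i)\xrightarrow{d}\sum_{k\ge1}\tau_i^{-2k-2}G^{(k)}\,,\qquad
\sqrt n\,\Delta'(z_i)\xrightarrow{d}-\frac1{c_i}\sum_{k\ge1}(k+1)\tau_i^{-2k-4}G^{(k)}\,. \label{Dlim}
\end{align}
Substituting into (\ref{exp1}) proves (\ref{clt1}).
\end{proof}

\section{Proof of singular vector results and Theorem \ref{thm:as}}\label{sec:vec}

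\begin{proof}[Proof of (\ref{lln2}) and (\ref{lln3})]
Fix an outcome as in the proof of (\ref{lln1}). It suffices to treat an arbitrary sequence $i=i_n\le n$, along a subsequence on which $\tau_i\to\tau\in[0,\infty]$. By (\ref{Wt}), $z_i\ge-O(1)$. With (\ref{lln1}) and $z_{r+1}\to2$, this gives $|z_i|\lesssim t_i^2$ and $\tilde\lambda_i/(1+qt_i^2)\to1$. In view of (\ref{eig}), we must show that
\begin{align}
\|a\|^2-(1-t_i^{-4})\to0\,,\qquad\|Ta/t_i-a\|\to0\,,\qquad\|b/t_i-a\|\to0\,. \label{goal}
\end{align}
Below, $o(1)$ for vectors refers to the Euclidean norm. By (\ref{Wt}), $\|b\|^2=z_i+O(1)\lesssim t_i^2$. Since $\|H\|\to0$, (\ref{eig}) yields
\begin{align}
b=Ta+o(1)\,,\qquad(z_i-W)\tilde u_i=UTb+o(t_i)\,,\qquad\|Tb\|\lesssim t_i^2\,. \label{basic}
\end{align}

{\it The case $\tau>1$}. Here $z_i$ stays above $2+\varepsilon$ for some $\varepsilon>0$, and $\|R(z_i)\|\lesssim\tau_i^{-2}$. Hence $\tilde u_i=R(z_i)UTb+o(1)$. By (\ref{subR}),
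\[
a=g(z_i)Tb+o(1)\,,\qquad1=-g'(z_i)\|Tb\|^2+o(1)\,,
\]
so $\|a\|^2=1-g(z_i)^2+o(1)$. By (\ref{lln1}), $\tau_i^2g(z_i)\to1$, which proves the first limit in (\ref{goal}).

Put $S=T/\tau_i$ and $\hat b=b/\tau_i$. We have $a=S\hat b+o(1)$ and $\hat b=Sa+o(1)$, so $(I+S)(a-\hat b)=o(1)$. As $S\succeq0$, it follows that $a-\hat b=o(1)$, and then that $Sa-a=o(1)$.

\medskip
{\it The case $\tau\le1$}. Now $z_i$ may lie inside the spectrum of $W$, so we use polynomials in place of the resolvent. Pass to a subsequence with $z_i\to z\le2$. Write $z=w+1/w$, where either $|w|=1$ or $-1<w<0$.

Let $P_k$ be the orthonormal polynomials of $\mu$, so that $P_{-1}=0$, $P_0=1$, and $yP_k=P_{k+1}+P_{k-1}$. Set $a^{(k)}=U^\top P_k(W)\tilde u_i$. For fixed $K$, the Gram matrix of $[P_0(W)U,\dots,P_K(W)U]$ is $I+o(1)$ by (\ref{sub}). Hence
\begin{align}
\sum_{k=0}^K\|a^{(k)}\|^2\le1+o(1)\,. \label{bessel}
\end{align}
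Multiplying the middle relation of (\ref{basic}) by $U^\top P_k(W)$ gives
\begin{align}
za^{(k)}-a^{(k+1)}-a^{(k-1)}=\one(k=0)\,Tb+o(1)\,. \label{rec}
\end{align}
Thus $d^{(k)}=a^{(k+1)}-wa^{(k)}$ satisfies $d^{(k)}=w^{-1}d^{(k-1)}+o(1)$ for $k\ge1$, and its norm is asymptotically nondecreasing in $k$. By (\ref{bessel}), $\sum_{k<K}\|d^{(k)}\|^2\le4+o(1)$ for every $K$. So $d^{(k)}\to0$ for each $k$.

If $|w|=1$, then $\|a^{(k)}\|=\|a\|+o(1)$ for each $k$, and (\ref{bessel}) forces $a\to0$. If $-1<w<0$, then (\ref{rec}) with $k=0$ gives $Tb=a/w+o(1)$. Hence $\|a\|^2/w=a^\top Tb+o(1)=\|b\|^2+o(1)$, and again $a\to0$. In both cases $\|b\|^2=a^\top Tb+o(1)\to0$, and so $Ta\to0$. This proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of (\ref{clt2})--(\ref{clt4})]
We continue with the notation of (\ref{ab}). Row $j\ne i$ of (\ref{master}) gives
\begin{align}
a_j=\frac{\tau_i^4}{\tau_i^2-\tau_j^2}\,\Delta_{ij}\,a_i+O(\epsilon)\,. \label{exp3}
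\end{align}
Since $R^2=-R'$, the normalization of $\tilde u_i$ reads $1=-y^\top M'(z_i)y$, where $y$ stacks $Tb$ and $Ta$. Using (\ref{ab}), $a_j=O(\epsilon_1)$, and $(1+q\zeta)^2\bar s'=\zeta'$, we obtain
\[
1=a_i^2\tau_i^4\big(-(1+q\tau_i^{-2})\zeta'-\Delta'_{ii}\big)+O(\epsilon)\,.
\]
By (\ref{zeta}), $-\zeta'=\zeta^2/(1-\zeta^2)=\tau_i^{-4}c_i^{-1}-2\tau_i^{-2}c_i^{-2}\Delta_{ii}+O(\epsilon)$. As $\bar c_i=c_i/(1+q\tau_i^{-2})$, it follows that
\begin{align}
a_i^2=\bar c_i+2\tau_i^2\Delta_{ii}+c_i^2\tau_i^4\Delta'_{ii}+O(\epsilon)\,. \label{exp2}
\end{align}
Substituting (\ref{Dlim}) into (\ref{exp2}) and (\ref{exp3}) proves (\ref{clt2}) and (\ref{clt3}), jointly with (\ref{clt1}). Finally, (\ref{eig}), (\ref{ids}), (\ref{ab}), and (\ref{zeta}) give
\begin{align}
V^\top\tilde v_i=\bigg(\frac{1+q\tau_i^{-2}}{1+q\tau_i^2}\bigg)^{1/2}q^{1/2}\,Ta+O(q^{1/2}\epsilon)\,, \label{exp4}
\end{align}
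which is (\ref{clt4}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}]
We may take $\ell>0$. By Corollary \ref{cor:as}, $U^\top U$ and $V^\top V$ are $I+O(n^{-\ell})$. The limits of the $\tau_j$ are distinct, so the singular value decomposition $UTV^\top=U_0T_0V_0^\top$ satisfies
\[
T_0=T+O(n^{-\ell})\,,\qquad U_0=U\big(D+O(n^{-\ell})\big)\,,\qquad V_0=V\big(D'+O(n^{-\ell})\big)\,,
\]
with diagonal sign matrices $D,D'$. The bound on $M-\overline M$ in Corollary \ref{cor:as} therefore holds for $U_0,V_0$ as well.

Conditionally on the signals, Theorem \ref{thm:lln} applies to $(U_0,T_0,V_0)$. So the deterministic expansions (\ref{exp1}) and (\ref{exp3})--(\ref{exp4}) hold almost surely for large $n$, with $\epsilon_1,\epsilon=O(n^{-\ell})$. They give the stated bounds for $(U_0,T_0,V_0)$. Returning to $(U,T,V)$ changes $\bar\lambda_i/q$, $\bar c_i$, $\bar d_i/q$, and, up to signs, $U^\top\tilde u_i$ and $q^{-1/2}V^\top\tilde v_i$ by $O(n^{-\ell})$.

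For Gaussian noise, the law of the quantities in question is the same for all orthonormal $U,V$. Realize the models independently for different $n$, with $U,V$ the polar factors of Gaussian matrices. Then (\ref{max}) holds and the argument above applies, with any exponent in $(\ell,1/2)$. By the second Borel--Cantelli lemma, the probabilities that the bounds with exponent $\ell$ and constant one fail are summable. The bounds thus hold almost surely under every coupling.
\end{proof}

\section{Fluctuations of the resolvent}\label{sec:res}

In this section $\E x^4<\infty$, $r$ is fixed, and $x_1,\dots,x_m$ are the columns of $X$. The two families
\begin{align}
\{|f^\top x_1|^4:\ n\ge1,\ f\in\mathbb C^n,\ \|f\|\le1\}\,,\qquad\{(\|x_1\|^2-n)^2/n:\ n\ge1\} \label{UI}
\end{align}
are uniformly integrable. To see this, split $x$, respectively $x^2-1$, into a bounded centered part and a centered remainder that is small in $L^4$, respectively $L^2$. The normalized sums of the bounded parts have bounded moments of every order, and those of the remainders stay small in the same norm.

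Since $n=o(\sqrt N)$, it follows that
\begin{align}
\Pr(\|x_1\|>\delta N^{1/4})=o(1/m) \label{trunc}
\end{align}
for every fixed $\delta>0$, and hence for some sequence $\delta=\delta_n\to0$ with $\delta_n\le1$. Let $\delta$ be either this sequence or the constant $1$, and put $y_j=N^{-1/4}x_j\one(\|x_j\|\le\delta N^{1/4})$. In Theorem \ref{thm:res} and its proof, $Z$ denotes $[y_1,\dots,y_m]$, and $W,R,\Delta$ are defined accordingly. By (\ref{trunc}), this changes nothing with probability tending to one.

We write $O_z(\alpha)$ for a quantity bounded by $C|\Im z|^{-C}\alpha$, uniformly over unit vectors and over non-real $z$ in a bounded set. Define the Gaussian analytic function
\[
\Xi(z)=\sum_{k\ge1}g(z)^{k+1}G^{(k)}\,,\qquad z\notin[-2,2]\,.
\]

\begin{theorem}\label{thm:res}
For deterministic unit vectors $u,u'\in\mathbb R^n$ and $v,v'\in\mathbb R^m$,
\begin{gather}
\Var(\tr R)=O_z(1)\,,\qquad\big\|u^\top Ru'-\bar s\langle u,u'\rangle\big\|_{L^2}=O_z(n^{-1/2})\,, \label{res1}\\
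\|u^\top RZv\|_{L^2}+\big\|v^\top Z^\top RZv'-q\zeta\langle v,v'\rangle\big\|_{L^2}=O_z\big((q/n)^{1/2}\big)\,. \label{res2}
\end{gather}
If $\delta\to0$ and the limits $Q_{abcd}$ exist, the finite-dimensional distributions of $\sqrt n\Delta$ on $\mathbb C\setminus\mathbb R$ converge to those of $\Xi$.
\end{theorem}

The corollaries concern the untruncated noise. In them, $\mathcal D$ is an open disc with real center whose concentric double has closure in $\{\Re z>2\}$.

\begin{corollary}\label{cor:real}
Under A2, uniformly on $\mathcal D$, $\Delta=O_P(n^{-1/2})$ and the other blocks of $M-\overline M$ are $O_P((q/n)^{1/2})$. If the limits $Q_{abcd}$ exist, then $\sqrt n\Delta\xrightarrow{d}\Xi$ in the topology of locally uniform convergence, jointly on finitely many such discs.
\end{corollary}

\begin{corollary}\label{cor:as}
For the random signal vectors of Theorem \ref{thm:as} and $\ell<1/2$, almost surely,
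\[
\|U^\top U-I\|+\|V^\top V-I\|+\sup_{\mathcal D}\|M-\overline M\|\lesssim n^{-\ell}\,.
\]
\end{corollary}

We use the leave-one-out method \cite{BS}, with errors polynomial in $1/|\Im z|$ as in \cite{HT}. The Gaussian limit comes from a differential equation for the characteristic function, as in \cite{LP}. The difficulty specific to this setting is to cancel terms of size $1/q$ with errors that do not depend on $q$.

Put $\chi=(mN)^{-1/2}$, so that $m\chi=n^{-1/2}$. Direct expansion gives, for deterministic complex matrices $A,B$,
\begin{align}
\E(x_j^\top Ax_j-\tr A)(x_j^\top Bx_j-\tr B)=\tr AB+\tr AB^\top+\kappa\sum_kA_{kk}B_{kk}\,. \label{cov}
\end{align}

\begin{lemma}\label{lem:mom}
Let $y=y_j$ and $\varepsilon_A=y^\top Ay-N^{-1/2}\tr A$. Uniformly over complex vectors $f,f'$ and matrices $A$ of norm at most one,
\begin{gather*}
\E|f^\top y|^4\lesssim N^{-1}\,,\qquad\E|\varepsilon_A|^2\lesssim m^{-1}\,,\qquad\|\E y\|\lesssim N^{-1/4}m^{-1/2}\,,\\
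\E(f^\top y)(y^\top f')=N^{-1/2}f^\top f'+o(\chi)\,,\qquad\E\,\varepsilon_A(f^\top y)(y^\top f')=o(\chi)\,.
\end{gather*}
\end{lemma}

\begin{proof}
Without truncation these follow from $\E x=0$ and (\ref{cov}), the last expectation being $O(1/N)=o(\chi)$. Truncation does not increase the first quantity. It adds at most $q^2o(1/m)$ to the second, by (\ref{trunc}). The third and fourth claims follow from (\ref{trunc}) and the Cauchy--Schwarz inequality. In the last, the discarded event contributes at most
\[
O(m^{-1/2})\,N^{-1/2}\big\|(f^\top x_j)(x_j^\top f')\one(\|x_j\|>\delta N^{1/4})\big\|_{L^2}\,,
\]
which is $o(\chi)$ by uniform integrability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
By conjugation we may take $\Im z>0$. Symbols $o(\cdot)$ refer to fixed $z$ and the case $\delta\to0$.

If $s=\int(z-y)^{-1}d\nu(y)$ for a probability measure $\nu$, then $\Im(1/s)\ge\Im z$ by the Cauchy--Schwarz inequality. So $\psi(s)=(1/s-q)^{-1}$ has negative imaginary part and modulus at most $1/\Im z$. For such $s$ and $s'$,
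\[
(1-qs)^{-1}=1+q\psi(s)\,,\qquad\psi(s)-\psi(s')=O_z(|s-s'|)\,.
\]
Let $\E_j$ denote integration over $x_j$ alone, and define
\begin{gather*}
R_j=(z-W+y_jy_j^\top)^{-1}\,,\qquad s_j=n^{-1}\tr R_j\,,\qquad s_*=n^{-1}\E\tr R\,,\qquad\zeta_*=\psi(s_*)\,,\\
\rho_j=(1-y_j^\top R_jy_j)^{-1}\,,\qquad\bar\rho_j=1+q\psi(s_j)\,,\qquad\varepsilon_j=y_j^\top R_jy_j-qs_j\,.
\end{gather*}
The Sherman--Morrison formula gives
\begin{align}
R=R_j+\rho_jR_jy_jy_j^\top R_j\,,\quad Ry_j=\rho_jR_jy_j\,,\quad\rho_j=1+y_j^\top Ry_j\,,\quad\rho_j-\bar\rho_j=\rho_j\bar\rho_j\varepsilon_j\,. \label{SM}
\end{align}
Thus $|\rho_j-1|\le\delta^2/\Im z$ and $|\bar\rho_j-1|\le q/\Im z$ always. By Lemma \ref{lem:mom}, $\E_j|\rho_j-\bar\rho_j|^2=O_z(1/m)$.

\medskip
{\it Step 1: variances}. We use the Efron--Stein inequality: $\Var Y\le\sum_j\E|Y-Y_j|^2$ whenever $Y_j$ does not depend on $x_j$. The difference $\tr R-\tr R_j=\rho_jy_j^\top R_j^2y_j$ is $O_z(1)$. It lies within $O_z(m^{-1/2})$, in $L^2$, of $\bar\rho_jN^{-1/2}\tr R_j^2$, which does not depend on $x_j$. Hence
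\begin{align}
\Var(\tr R)=O_z(1)\,,\qquad\|\psi(s_j)-\zeta_*\|_{L^2}=O_z(1/n)\,. \label{vartr}
\end{align}
Let $\omega=u^\top Ru'$ and $\omega_j=u^\top R_ju'$. By (\ref{SM}) and Lemma \ref{lem:mom}, $\|\omega-\omega_j\|_{L^2}=O_z(N^{-1/2})$. So $\Var\omega=O_z(1/n)$.

\medskip
{\it Step 2: the mean}. Put $\gamma_j=(u^\top R_jy_j)(y_j^\top u')$ and
\[
\eta_j=\rho_j\gamma_j-\bar\rho_jN^{-1/2}\omega_j=\bar\rho_j(\gamma_j-N^{-1/2}\omega_j)+\rho_j\bar\rho_j\varepsilon_j\gamma_j\,.
\]
Lemma \ref{lem:mom} and the Cauchy--Schwarz inequality give $\E_j\eta_j=O_z(\chi)$. If $\delta\to0$, then $\rho_j\bar\rho_j=1+o(1)$ uniformly, and the last claim of the lemma improves this to $\E_j\eta_j=o(\chi)$.

Since $zR-I=RW$, $q^{-1}=mN^{-1/2}$, and $qN^{-1/2}=1/m$,
\[
z\omega-\langle u,u'\rangle=\sum_j\big(\rho_j\gamma_j-N^{-1/2}\omega\big)=\sum_j\eta_j+\frac1m\sum_j\psi(s_j)\omega_j+N^{-1/2}\sum_j(\omega_j-\omega)\,.
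\]
By Step 1, therefore,
\begin{align}
(z-\zeta_*)\omega=\langle u,u'\rangle+\sum_j\eta_j+O_z(1/n)\qquad\text{in }L^1. \label{SD}
\end{align}
Take expectations and average over $u=u'=e_k$. This gives $(z-\zeta_*)s_*=1+\alpha$, where $\alpha=O_z(n^{-1/2})$, and $\alpha=o(n^{-1/2})$ if $\delta\to0$. Substituting $s_*=\zeta_*/(1+q\zeta_*)$ and using (\ref{ids}),
\[
(\zeta_*-\zeta)(\zeta_*-1/\zeta)=-\alpha(1+q\zeta_*)\,.
\]
As $\Im\zeta_*<0$ and $\Im(1/\zeta)\ge\Im z$, we get $\zeta_*-\zeta=O_z(|\alpha|)$. Now $z-\zeta=1/\bar s$ and $|\bar s|\le1/\Im z$, so (\ref{SD}) gives $\E\omega=\bar s\langle u,u'\rangle+O_z(n^{-1/2})$. This proves (\ref{res1}). If $\delta\to0$, we also have
\begin{align}
\omega-\bar s\langle u,u'\rangle=\bar s\sum_j\eta_j+o(n^{-1/2})\qquad\text{in }L^1. \label{lin}
\end{align}

{\it Step 3: relation (\ref{res2})}. By polarization, assume $v'=v$. Put $h=Zv=\sum_jv(j)y_j$ and $h_j=h-v(j)y_j$. Lemma \ref{lem:mom} gives $\E\|y_j\|^4\lesssim q^2$ and $\sqrt m\|\E y_j\|\lesssim N^{-1/4}=(q/n)^{1/2}$. Expanding the fourth moment of the centered sums, we find that $\E\|h_j\|^4\lesssim q^2$. By (\ref{SM}),
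\begin{align*}
u^\top Rh-u^\top R_jh_j&=\rho_j(u^\top R_jy_j)\big(y_j^\top R_jh_j+v(j)\big)\,,\\
h^\top Rh-h_j^\top R_jh_j-v(j)^2(\bar\rho_j-1)&=\rho_j(y_j^\top R_jh_j)^2+2v(j)\rho_jy_j^\top R_jh_j+v(j)^2(\rho_j-\bar\rho_j)\,.
\end{align*}
The right sides have second moments
\[
O_z\big(q/N+v(j)^2/\sqrt N\big)\quad\text{and}\quad O_z\big(q^2/N+v(j)^2q/\sqrt N+v(j)^4/m\big)\,.
\]
Summing over $j$, we get $\Var(u^\top Rh)=O_z(q/n)$ and $\Var(h^\top Rh)=O_z(q^2/n)$.

For the means, write $\rho_j=\bar\rho_j+(\rho_j-\bar\rho_j)$. If $f$ does not depend on $x_j$, Lemma \ref{lem:mom} gives $\E_j[\rho_jf^\top y_j]=O_z(\|f\|N^{-1/4}m^{-1/2})$. By (\ref{vartr}) and Step 2, $\E\rho_j-1=q\zeta+O_z(qn^{-1/2})$. Since $\sum_j|v(j)|\le\sqrt m$,
\begin{align*}
\E\,u^\top Rh&=\sum_jv(j)\,\E[\rho_ju^\top R_jy_j]=O_z\big((q/n)^{1/2}\big)\,,\\
\E\,h^\top Rh&=\sum_jv(j)\,\E[\rho_jh_j^\top R_jy_j]+\sum_jv(j)^2(\E\rho_j-1)=q\zeta+O_z(qn^{-1/2})\,.
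\end{align*}

{\it Step 4: the Gaussian limit}. Fix finitely many non-real points $w_l$ and complex symmetric $r\times r$ matrices $C_l$. Let
\[
F=\sqrt n\,\Re\sum_l\tr C_l\Delta(w_l)\,,\qquad F_\infty=\Re\sum_l\tr C_l\Xi(w_l)\,.
\]
Define $F_j$ as $F$, with $R_j$ in place of $R$. Put
\[
A_j=\Re\sum_lR_j(w_l)UC_lU^\top R_j(w_l)\,,\qquad D_j=m^{-1/2}x_j^\top A_jx_j\,.
\]
The symmetric matrix $A_j$ has bounded rank and norm and does not depend on $x_j$. By (\ref{UI}), $mD_j^2$ is uniformly integrable. Together with (\ref{SM}) and $\rho_j,\bar\rho_j=1+o(1)$, this gives $F-F_j=D_j+o(m^{-1/2})$ in $L^2$. For fixed real $t$ it gives likewise, in $L^2$,
\begin{gather*}
e^{\ii tF}=e^{\ii tF_j}(1+\ii tD_j)+o(m^{-1/2})\,,\\
\eta_j=N^{-1/2}\big((u^\top R_jx_j)(x_j^\top u')-\omega_j\big)+o(N^{-1/2})\,.
\end{gather*}
Take $u=u_a$ and $u'=u_b$. Using $\E_j\eta_j=o(\chi)$ and (\ref{cov}),
\begin{gather}
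\E[\eta_je^{\ii tF}]=\ii t\chi\,\E[e^{\ii tF_j}\Gamma_j]+o(\chi)\,, \label{stein}\\
\Gamma_j=2u_a^\top R_j(z)A_ju_b+\kappa\sum_ku_b(k)\,(R_j(z)u_a)_k\,(A_j)_{kk}\,. \nonumber
\end{gather}

The variables $\Gamma_j$ are bounded, and we now find their limit. As $\|R-R_j\|=O_z(\delta^2)$, we may replace $R_j$ by $R$. By (\ref{res1}), the spectral measure of $W$ in any deterministic unit vector converges weakly in probability to $\mu$. By polarization, $u_d^\top R(w)u_b\to\delta_{bd}\,g(w)$ and
\[
u_a^\top R(z)R(w)u_c\to\delta_{ac}\int\frac{d\mu(y)}{(z-y)(w-y)}=\delta_{ac}\,\frac{g(z)g(w)}{1-g(z)g(w)}\,.
\]
Again by (\ref{res1}), $\E\sum_ku_b(k)^2|(R(w)u_c)_k-g(w)u_c(k)|^2\to0$. By the Cauchy--Schwarz inequality, the three resolvents in the $\kappa$-term may thus be replaced, one at a time, by the corresponding values of $g$. On the other hand, (\ref{Gcov}) gives
\[
\E\,\Xi_{ab}(z)\Xi_{cd}(w)=g(z)^2g(w)^2\bigg(\frac{\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}}{1-g(z)g(w)}+\kappa Q_{abcd}\bigg)\,.
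\]
Comparing, we see that $\bar s(z)\Gamma_j\to\E[\Xi_{ab}(z)F_\infty]$ in probability.

All terms in (\ref{stein}) are the same for each $j$, by symmetry. So (\ref{lin}) yields
\[
\E\big[\sqrt n\Delta_{ab}(z)e^{\ii tF}\big]=\ii t\,\E[\Xi_{ab}(z)F_\infty]\,\E e^{\ii tF}+o(1)\,.
\]
Take linear combinations over $z\in\{w_l,\bar w_l\}$. The function $\phi_n(t)=\E e^{\ii tF}$ then satisfies $\phi_n'(t)+t\,\E[F_\infty^2]\,\phi_n(t)\to0$. The left side is bounded on compact sets, since $\E|F|=O(1)$. Integrating gives $\phi_n(t)\to\exp(-t^2\E F_\infty^2/2)$, and the Cram\'er--Wold theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
Let $\mathcal D$ have center $x_0$ and radius $\varrho$, and let $\mathcal C$ be the circle $|z-x_0|=2\varrho$. The polynomial $P(z)=(z-x_0)^2-4\varrho^2$ has modulus $4\varrho|\Im z|$ on $\mathcal C$ and at least $3\varrho^2$ on $\mathcal D$. If $f$ is analytic on and inside $\mathcal C$, Cauchy's formula for $P^Kf$ gives, for each fixed $K$,
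\begin{align}
\sup_{\mathcal D}|f|\lesssim\int_{\mathcal C}|\Im z|^K|f(z)|\,|dz|\,. \label{cauchy}
\end{align}
By (\ref{trunc}) and Lemma \ref{lem:CP}, with probability tending to one no column is truncated and $M-\overline M$ is analytic on and inside $\mathcal C$. For large $K$, Theorem \ref{thm:res} bounds the expectation of the right side of (\ref{cauchy}) for each entry of the truncated model. This gives the stated orders.

By Montel's theorem, $\sqrt n\Delta$, set to zero off this event, is tight in the space of analytic functions. Non-real points are dense, so Theorem \ref{thm:res} identifies the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:as}]
Take $\delta=1$. By Lemmas \ref{lem:approx} and \ref{lem:sub}, almost surely for large $n$ no column is truncated, $\|q^{1/2}Z\|=O(1)$, and $\|R\|=O(1)$ on and inside $\mathcal C$. By (\ref{res1}), $\|n^{-1}\tr R-s_*\|_{L^2}=O_z(1/n)$ and $s_*-\bar s=O_z(n^{-1/2})$. Since $\sum_nn^{2\ell-2}<\infty$, (\ref{cauchy}) and Chebyshev's inequality give $\sup_{\mathcal D}|n^{-1}\tr R-\bar s|\lesssim n^{-\ell}$ almost surely.

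Condition on the noise. The mean of $M$ is block diagonal, with scalar blocks
\[
n^{-1}\tr R\qquad\text{and}\qquad m^{-1}\tr Z^\top RZ=q(1+qz)\,n^{-1}\tr R-q^2\,.
\]
By (\ref{ids}), $(1+qz)\bar s=\zeta+q$. So this mean is $\overline M+O(n^{-\ell})$.

Fix $\varepsilon>0$ with $\ell+2\varepsilon<1/2$. By the eighth moment assumption, almost surely for large $n$ the entries of $\sqrt nU$ and $\sqrt mV$ are bounded by $n^{1/4+\varepsilon}$ and $m^{1/4}n^\varepsilon$, respectively. Truncate at these levels and restandardize. The resulting shifts and rescalings have size $O(n^{-3/2})$ for $U$ and $O(m^{-3/2})$ for $V$. They are negligible because $\|Z\|\lesssim m^{1/4}$.

Let $\xi$ list the entries of $\sqrt nU$ and $\sqrt{qm}\,V$. These are independent, centered, and $O(n^{1/4+\varepsilon})$, with variance at most one and bounded fourth moment. Note that $H=n^{-1/2}(q^{1/2}Z)(\sqrt{qm}\,V)$. So each entry of $M(z)$ or $U^\top U$ has the form $n^{-1}\xi^\top A\xi$, where $\|A\|=O(1)$ and $A$ has rank at most $n$. By Lemma \ref{lem:BS}, its $k$-th absolute central moment is $O(n^{1-k/2+2k\varepsilon})$. For the entries of $V^\top V$, the lemma gives the smaller bound $O(m^{1-k/2}n^{2k\varepsilon})$.

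For large $k$, each entry thus deviates from its mean by $n^{-\ell}$ with probability $O(n^{-4})$. By Lemma \ref{lem:approx}(i), applied conditionally on $V$, we have $\|H\|=O(1)$, so $M$ has a bounded Lipschitz constant on $\mathcal D$. A union bound over a $1/n$-net of $\mathcal D$ finishes the proof.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:CP}
(Theorem 1 of \cite{CP}) If $\E x^4<\infty$ and $\beta_n\to0$, the largest eigenvalue of $(XX^\top-mI)/\sqrt{nm}$ converges to $2$ in probability.
\end{lemma}

\begin{lemma}\label{lem:BvH}
(Corollary 2.7 of \cite{BvH} with Corollary 2.2 of \cite{BBvH}) Let $S$ be a sum of independent, centered, self-adjoint $d\times d$ random matrices, each of norm at most $\varrho$. Let $\sigma^2=\|\E S^2\|$, and let $v^2$ be the norm of the $d^2\times d^2$ covariance matrix of the entries of $S$. There is a universal $C$ such that, for $t\ge0$, with probability at least $1-de^{-t}$,
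\[
\|S\|\le C\big(\sigma+(\sigma v)^{1/2}(\log d)^{3/4}+vt^{1/2}+\varrho^{1/3}\sigma^{2/3}t^{2/3}+\varrho t\big)\,.
\]
Consequently, by Young's inequality and integration, $\|S\|_{L^k}\lesssim\sigma+vk^{3/2}+\varrho k^2$ for $k\ge\max(1,\log d)$.
\end{lemma}

\begin{lemma}\label{lem:Tal}
(Talagrand \cite{Tal}) Let $\xi$ have independent coordinates bounded by $K$, and let $F$ be convex and $1$-Lipschitz. Then $F(\xi)$ differs from its median by more than $t$ with probability at most $4\exp(-ct^2/K^2)$, where $c>0$ is universal.
\end{lemma}

\begin{lemma}\label{lem:BS}
(Lemma 2.7 of \cite{BS98}) Let $\xi$ have independent, centered, real coordinates of variance at most one, and put $\nu_k=1+\max_i\E|\xi_i|^k$. For deterministic $A$ and $k\ge2$,
\[
\E|\xi^\top A\xi-\E\xi^\top A\xi|^k\le C_k\big((\nu_4\tr AA^*)^{k/2}+\nu_{2k}\tr(AA^*)^{k/2}\big)\,.
\]
\end{lemma}

The cited statement assumes unit variances. To reduce to it, add independent random signs of size $(1-\Var\xi_i)^{1/2}$ to the coordinates, and apply Jensen's inequality conditionally on $\xi$.

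\end{document}
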